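\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\g}{\mathfrak g_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}

\title{The characteristic $G_2$ connection as an instanton:\\
Ricci flat structures, the Gauduchon condition\\ and examples on the seven-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrable $G_2$ manifolds whose characteristic connection is a $G_2$-instanton are studied without assuming constant type. If the connection is Ricci flat, then either the torsion is parallel for both the characteristic and the Levi-Civita connection, or the structure is generically a sine cone over a nearly K\"ahler $6$-manifold. The complete manifolds of the second kind are covered by $S^7$ with a flat Cartan--Schouten connection. On a compact manifold, an instanton characteristic connection has parallel torsion if and only if the Lee form is co-closed. This condition cannot be omitted: $S^7$ carries infinitely many integrable $G_2$ structures whose characteristic connection is an instanton with holonomy $G_2$ and non-parallel torsion.

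\medskip
AMS MSC2020: 53C25, 53C29, 53C07
\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric heterotic backgrounds in dimension seven are modelled on $G_2$ structures $\p$ preserved by a metric connection $\n$ whose torsion $T$ is a 3-form. By \cite{FI}, such a connection exists precisely when $\p$ is \emph{integrable}, that is, $d*\p=\theta\wedge*\p$ for a 1-form $\theta$, the Lee form. It is then unique and is called the \emph{characteristic connection}. An integrable structure is \emph{of constant type} if the function $\lambda=\frac16(d\p,*\p)$ is constant, and \emph{Gauduchon} if $\delta\theta=0$.

The equations of motion require the connection on the tangent bundle which enters the anomaly cancellation condition to be a $G_2$-instanton \cite{Iv}, and the characteristic connection plays this role in several solutions (see \cite{BFM} and its references). For the curvature $R$ of $\n$, the instanton condition reads $R\in\g\otimes\g$. It holds whenever $\n T=0$, and structures with parallel torsion are classified in \cite{MS}, up to the naturally reductive and nearly parallel cases. One would like to know to what extent the converse is true.

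Ivanov and Stanchev \cite[Theorem 1.1]{IS} proved that if $\p$ is of constant type and $\n$ is a Ricci flat instanton, then $T$ is harmonic and $\n T=\n^gT$. Ivanov, Petkov and Ugarte \cite[Theorem 1.2]{IPU} obtained $\n T=\n^gT=0$ from the same hypotheses. They also showed that an instanton has parallel torsion if $\n\theta=0$, or if the manifold is compact, Gauduchon and of constant type \cite[Theorems 1.1 and 1.4]{IPU}. Their paper also treats compact manifolds with closed or $\n$-closed torsion.

Our first result removes the constant type hypothesis from \cite[Theorems 1.1 and 1.2]{IS} and \cite[Theorem 1.2]{IPU}, and finds all the exceptions which then appear.

\begin{thrm}\label{A}
Let $(M,\p)$ be a connected integrable $G_2$ manifold. The characteristic connection is a Ricci flat $G_2$-instanton if and only if $R$ satisfies the Riemannian first Bianchi identity. In this case exactly one of the following holds.
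\begin{itemize}
\item[a)] $\n T=\n^gT=0$. In particular, $T$ is harmonic and $\p$ is of constant type.
\item[b)] After multiplying $\p$ by a non-zero constant, $T=2\p'$ for a nearly parallel $G_2$ structure $\p'$ with the same metric, and $R$ is the Weyl tensor. Near each point of a dense open set,
\begin{equation}\label{model}
\p=\sin^2t\;F\wedge dt+\sin^3t\;\mathrm{Re}\,(e^{3it}\Psi),
\end{equation}
where $(F,\Psi)$ is a nearly K\"ahler structure on a $6$-manifold, with $dF=3\Psi^+$, $d\Psi^-=-2F\wedge F$.
\end{itemize}
Conversely, for every such $(F,\Psi)$ the characteristic connection of \eqref{model} is a Ricci flat instanton, and $\lambda=6+8\cos2t$. If the metric is complete in case b), then $R=0$ and $M$ is covered by the round $S^7$.
\end{thrm}

The flat connection on $S^7$ is due to Cartan and Schouten \cite{CS}. Agricola and Friedrich \cite{AF} observed that it is a characteristic $G_2$ connection with non-parallel torsion.

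Parallel torsion forces $\delta\theta=0$. On a compact manifold this necessary condition is also sufficient, with no assumption on the type or on the Ricci tensor.

\begin{thrm}\label{B}
On a compact integrable $G_2$ manifold the following conditions are equivalent:
\begin{itemize}
\item[a)] $\n T=0$;
\item[b)] the characteristic connection is a $G_2$-instanton and $\delta\theta=0$.
\end{itemize}
\end{thrm}

These two theorems might suggest that the flat sphere and its quotients are the only compact instantons with non-parallel torsion. This is false.

\begin{thrm}\label{C}
There are infinitely many pairwise non-homothetic, real analytic, integrable $G_2$ structures on $S^7$ whose characteristic connection is a $G_2$-instanton with holonomy $G_2$, $Ric\neq0$ and $\n T\neq0$. They are invariant under the standard action of $G_2$, and their metrics are conformal to the round one.
\end{thrm}

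\begin{rmrk}
Compactness is needed in Theorem~\ref{B}, even when $\lambda=0$ and $dT=0$ (Example~\ref{ctv}). Constant type alone does not give parallel torsion on a complete manifold (Example~\ref{gn}). The structures in Theorem~\ref{C} are not of constant type, and we do not know whether a compact instanton of constant type must have parallel torsion.
\end{rmrk}

\begin{conv}
Indices refer to an orthonormal frame and are summed when repeated. The products $\langle\cdot,\cdot\rangle$ and norms are full contractions, so that $\|T\|^2=T_{abc}T_{abc}$. Signs agree with \cite{IS}.
\end{conv}

\section{Preliminaries}

\subsection{Connections with skew-symmetric torsion}
Let $\n=\n^g+\frac12T$ and $\sigma_{ijkl}=T_{ijs}T_{kls}+T_{jks}T_{ils}+T_{kis}T_{jls}$. Write $T_X$ and $\sigma_{XY}$ for the skew endomorphisms given by $T(X,\cdot,\cdot)$ and $\sigma(X,Y,\cdot,\cdot)$, and use a dot for their action on tensors. Then
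\begin{equation}\label{alg}
T_X\cdot T=-X\lrcorner\sigma,\qquad [T_X,T_Y]=T_{T(X,Y)}-\sigma_{XY},\qquad \sigma_{iabc}T_{abc}=0 .
\end{equation}
Let $K$ be the total alternation of $\n T$, so that $dT=4K+2\sigma$. Put $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $Ric_{ij}=R_{aija}$. We use the following standard identities (see \cite[Section 2]{IS} and \cite{IS2}), where $\mathfrak S$ is the cyclic sum over $i,j,k$:
\begin{gather}
\mathfrak S\,R_{lijk}=\tfrac12dT_{lijk}+\n_lT_{ijk},\qquad
\mathfrak S\,(\n_iR_{jklm}+T_{ijs}R_{sklm})=0,\label{bi}\\
[\n_i,\n_j]u=-T_{ijs}\n_su,\qquad [\n_i,\n_j]\gamma_k=-R_{ijks}\gamma_s-T_{ijs}\n_s\gamma_k,\label{ri}\\
Ric_{ij}-Ric_{ji}=-\delta T_{ij},\qquad \n_i\delta T_{ij}=\tfrac12\delta T_{ab}T_{abj}.\label{dl}
\end{gather}
Here $u$ is a function and $\gamma$ a 1-form. A vector field has the same divergence for $\n$ and $\n^g$.

We shall need the skew-torsion holonomy theorem.

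\begin{thrm}[\cite{Na,OR}]\label{sth}
Let $T$ be a 3-form on a Euclidean space $V$. If the Lie algebra generated by the $T_X$ acts irreducibly and $\sigma\neq0$, then this Lie algebra is $\mathfrak{so}(V)$.
\end{thrm}

\subsection{The characteristic connection}
Let $\Phi=*\p$. Then
\begin{equation}\label{id}
\p_{ijs}\p_{kls}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\Phi_{ijkl},\qquad
\p_{iab}\p_{jab}=6\delta_{ij},\qquad \p_{iab}\Phi_{jkab}=4\p_{ijk}.
\end{equation}
A 2-form $\gamma$ lies in $\g$ if and only if $\gamma_{ab}\p_{abi}=0$, or equivalently $\gamma_{ab}\Phi_{abij}=-2\gamma_{ij}$. Every 4-form is uniquely of the form $G=P\diamond\Phi+\gamma\wedge\p$, where $\gamma$ is a 1-form, $P$ is symmetric and $(P\diamond\Phi)_{ijkl}=P_{is}\Phi_{sjkl}+\dots+P_{ls}\Phi_{ijks}$. One has
\begin{equation}\label{four}
G_{iabc}\p_{abc}=24\gamma_i,\qquad G_{iabc}\Phi_{jabc}=12\big(P_{ij}+(\tr P)\delta_{ij}-\gamma_s\p_{sij}\big).
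\end{equation}

For an integrable structure (see \cite{FI} and \cite[Section 4]{IS}),
\begin{equation}\label{tor}
T=-*d\p+*(\theta\wedge\p)+\lambda\p,\qquad \theta_i=\tfrac16T_{abc}\Phi_{abci},\qquad\lambda=\tfrac16T_{abc}\p_{abc}.
\end{equation}
Define
\[
Q_{ij}=\tfrac12T_{iab}\p_{jab},\qquad U_{ijk}=\tfrac12T_{iab}\Phi_{abjk}=Q_{is}\p_{sjk}-T_{ijk},\qquad\omega=\theta\lrcorner T .
\]
In this notation two identities of \cite[Section 4.1]{IS} read
\begin{equation}\label{QU}
Q_{ij}-Q_{ji}=-\theta_s\p_{sij},\qquad \mathfrak S\,U_{ijk}=\lambda\p_{ijk}-T_{ijk}-\theta_s\Phi_{sijk}.
\end{equation}

\begin{lemma}\label{sig}
We have $\sigma_{iabc}\p_{abc}=6Q_{is}\theta_s$ and
\[
\Sigma_{ij}:=\tfrac16\sigma_{iabc}\Phi_{jabc}=\lambda Q_{ij}-Q_{is}Q_{sj}-\omega_{ij}.
\]
\end{lemma}
\begin{proof}
By \eqref{QU}, $\sigma_{iabc}\p_{abc}=6T_{ias}Q_{sa}=6Q_{is}\theta_s$. Next, $\Sigma_{ij}=T_{ias}U_{sja}=T_{ias}U_{asj}$ and $T_{ias}U_{jas}=2Q_{ir}Q_{jr}-T_{ias}T_{jas}$. Contracting the second identity of \eqref{QU}, written for $j,a,s$, with $T_{ias}$ therefore gives
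\[
\Sigma_{ij}=\lambda Q_{ij}-Q_{ir}Q_{jr}-\theta_rU_{irj}.
\]
It remains to note that $\theta_rU_{irj}=Q_{is}(Q_{sj}-Q_{js})+\omega_{ij}$.
\end{proof}

\section{$G_2$-instanton connections}\label{inst}

Write $R=S+A$, with $S$ symmetric and $A$ skew-symmetric under the exchange of the two pairs of indices. Put $B_{lijk}=\mathfrak S\,S_{lijk}$ and $C_{lijk}=\mathfrak S\,A_{lijk}$. Then $B$ is a 4-form and the total alternation of $C$ is zero, so the first identity in \eqref{bi} splits as
\begin{equation}\label{KC}
B=3K+\sigma,\qquad \n T=K+C .
\end{equation}
The Riemannian first Bianchi identity means $B=C=0$. Since that identity implies pair symmetry, $C=0$ implies $A=0$. As $R$ takes values in $\g$, it is an instanton whenever $C=0$.

In the rest of this section $\n$ is an instanton, so $S\in S^2\g$ and $A\in\Lambda^2\g$. Hence
\begin{equation}\label{ric}
B_{iabc}\p_{abc}=C_{iabc}\p_{abc}=0,\qquad Ric_{ij}=\tfrac16B_{iabc}\Phi_{jabc}+\tfrac16C_{iabc}\Phi_{jabc}.
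\end{equation}
The two summands are the Ricci contractions of $S$ and $A$. The first is symmetric. By \eqref{dl} the second is $-\beta$, where $\beta=\frac12\delta T$. The module $\Lambda^2\g$ is the sum of $\g$ and an irreducible module of dimension $77$, so $\beta\in\g$, as was found in \cite{IS}.

Put $\lambda_i=\n_i\lambda$ and $\Theta_{ij}=\n_i\theta_j$, and let $h$ be the symmetric part of $\Theta$. Thus $\tr h=-\delta\theta$.

\begin{lemma}\label{first}
There is a symmetric tensor $P$ with $K=P\diamond\Phi+\frac14d\lambda\wedge\p$ and $h=-2P-2(\tr P)g$. Moreover,
\begin{equation}\label{lam}
\Theta=h+\beta+\tfrac12d\lambda\lrcorner\p,\qquad Ric=\Sigma-3\Theta+2\beta,\qquad Q_{is}\theta_s=\theta_sQ_{si}=-3\lambda_i .
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{tor} and using \eqref{KC} and \eqref{ric}, we get $K_{iabc}\p_{abc}=6\lambda_i$ and $\Theta_{ij}=-\frac16K_{iabc}\Phi_{jabc}+\beta_{ij}$. Now \eqref{four} gives the formulas for $K$, $h$ and $\Theta$. The last two identities follow by inserting $B=3K+\sigma$ in \eqref{ric} and applying Lemma~\ref{sig}.
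\end{proof}

\begin{lemma}\label{second}
The 1-form $Z_j=R_{jabc}T_{abc}$ satisfies
\begin{gather}
Z_j=\tfrac16\n_j\|T\|^2+\tfrac23K_{jabc}T_{abc}=2\theta_iRic_{ij}-\n_jScal,\label{Z}\\
\n_jZ_j=\theta_jZ_j+\tfrac13\langle B,K\rangle+\tfrac13\|C\|^2.\label{divZ}
\end{gather}
\end{lemma}
\begin{proof}
We first recall the Yang--Mills equation from \cite[Section 5]{IPU}. Contracting the second Bianchi identity with $\Phi_{ijkp}$ gives $\n_iR_{iplm}=U_{skp}R_{sklm}$. Contracting \eqref{QU} with a 2-form $\gamma\in\g$ gives $U_{skp}\gamma_{sk}=\theta_r\gamma_{rp}$. Hence
\begin{equation}\label{ym}
\n_iR_{iplm}=\theta_iR_{iplm},\qquad\text{and so}\qquad\n_iRic_{ij}=\theta_iRic_{ij}.
\end{equation}
Therefore $\n_jZ_j=\theta_jZ_j+\frac13\langle B+C,K+C\rangle$. This is \eqref{divZ}, because $C$ is orthogonal to all 4-forms.

By \eqref{alg} and \eqref{KC}, $Z_j=(K+\frac13C)_{jabc}T_{abc}$, while $\n_j\|T\|^2=2(K+C)_{jabc}T_{abc}$. This gives the first equality in \eqref{Z}. The twice contracted second Bianchi identity is
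\[
\n_jScal=2\n_iRic_{ji}-2\beta_{ab}T_{abj}-Z_j .
\]
By \eqref{dl} and \eqref{ym}, $\n_iRic_{ji}=\theta_iRic_{ij}+\beta_{ab}T_{abj}$, and the second equality follows.
\end{proof}

\section{Warped $G_2$ structures}\label{warp}

Let $(N^6,g_N,F,\Psi=\Psi^++i\Psi^-)$ be nearly K\"ahler, with $dF=3\Psi^+$ and $d\Psi^-=-2F\wedge F$. Given functions $f(t)>0$ and $\alpha(t)$ on an interval $I$, put $\Omega=f^2F$ and $\psi=\psi^++i\psi^-=f^3e^{i\alpha}\Psi$. On $I\times N$ consider
\begin{equation}\label{ans}
\p=\Omega\wedge dt+\psi^+,\qquad\Phi=\tfrac12\Omega^2+\psi^-\wedge dt,\qquad g=dt^2+f^2g_N .
\end{equation}
With $H=f'/f$ and $w=y+ix=e^{i\alpha}/f$, we compute
\begin{equation}\label{dphi}
d\p=3(y-H)\psi^+\wedge dt+(3x+\alpha')\psi^-\wedge dt+2x\,\Omega^2,\qquad d\Phi=4(H-y)\,dt\wedge\Phi .
\end{equation}
So $\p$ is integrable. Using $*\psi^\pm=\pm\psi^\mp\wedge dt$ in \eqref{tor}, we find
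\begin{equation}\label{Tw}
\theta=4(H-y)dt,\quad\lambda=4x+\tfrac23\alpha',\quad
T=\tfrac23\alpha'\,\Omega\wedge dt+(x-\tfrac13\alpha')\psi^++(H-y)\psi^-.
\end{equation}

\begin{exam}\label{sine}
For $f=\sin t$ and $\alpha=t$ one obtains the well-known nearly parallel sine cone $\p'$ (see e.g.\ \cite{FIMU}), with torsion $\frac23\p'$. For $f=\sin t$ and $\alpha=3t$ one obtains \eqref{model}. Here $x=1+2\cos2t$ and $H-y=2\sin2t$, so $\lambda=6+8\cos2t$ and
\[
T=2\big(\Omega\wedge dt+\cos2t\,\psi^++\sin2t\,\psi^-\big)=2\p'.
\]
\end{exam}

Define $s$ by $dt=f\,ds$ and denote $d/ds$ by a dot. Put $p=f'$ and $m=f\alpha'$, so that $\dot f=pf$.

\begin{prop}\label{ode}
For $N=S^6$, the characteristic connection of \eqref{ans} is a $G_2$-instanton if and only if
\begin{equation}\label{sys}
\dot\alpha=m,\qquad \dot m=6p\sin\alpha-(3p+2\cos\alpha)m,\qquad
\dot p=2p(p-\cos\alpha)-\tfrac13m(m+2\sin\alpha).
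\end{equation}
Equivalently, $\dot\alpha=m$ and $\zeta=p+\frac i3m$ satisfies
\begin{equation}\label{zeta}
\dot\zeta=\tfrac i3m\zeta+2\bar\zeta^2-2e^{-i\alpha}\zeta .
\end{equation}
\end{prop}
\begin{proof}
Let $\xi=\partial_t$, let $\times$ be the cross product of $\p$, and let $i$ act on $\xi^\perp$ as $\xi\times$. The structure is $G_2$-invariant with isotropy $SU(3)$. Hence the map
\[
E(X)=\tfrac12\p(X,e_a,e_b)R(e_a,e_b),\qquad E:\R\xi\oplus\mathbb C^3\to\g=\mathfrak{su}(3)\oplus\mathbb C^3,
\]
is $SU(3)$-equivariant. It kills $\xi$ and takes values in the summand $\mathbb C^3$, on which evaluation at $\xi$ is injective. So $\n$ is an instanton if and only if $E(X)\xi=0$ for all $X\perp\xi$.

For $X,Y\perp\xi$ let $X\circ Y$ be the component of $X\times Y$ in $\xi^\perp$. It is antilinear in each argument. Put $\eta=H-\frac i3\alpha'$. By \eqref{Tw},
\[
\n_\xi\xi=0,\quad\n_X\xi=\eta X,\quad T(\xi,X)=(\bar\eta-\eta)X,\quad T(X,Y)=i(\bar\eta-w)X\circ Y\pmod\xi .
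\]
The endomorphism $L=\n\xi$ equals $H(\mathrm{id}-\xi\otimes\xi)-\frac13\alpha'\,\xi\times$. Hence
\[
(\n_\xi L)X=\eta'X,\qquad(\n_XL)\xi=-\eta^2X,\qquad(\n_XL)Y=\tfrac i2(\bar\eta-\eta)\bar\eta\,X\circ Y\pmod\xi .
\]
For arbitrary vectors $V,W$ we have $R(V,W)\xi=(\n_VL)W-(\n_WL)V+L\,T(V,W)$, and this is orthogonal to $\xi$. Thus
\[
R(\xi,X)\xi=(\eta'+|\eta|^2)X,\qquad R(X,Y)\xi=i(\bar\eta^2-w\eta)X\circ Y .
\]
Since $\frac12\psi^+(X,e_a,e_b)\,e_a\circ e_b=2X$, we obtain
\[
E(X)\xi=-i\big(\eta'+|\eta|^2-2\bar\eta^2+2w\eta\big)X .
\]
With $\zeta=f\bar\eta$, the vanishing of the bracket is \eqref{zeta}. Its real and imaginary parts give \eqref{sys}.
\end{proof}

For instantons on a \emph{fixed} cone or sine cone, equations of the type \eqref{zeta} appear in \cite{HILP,GLNP}. Here the connection also determines $f$ and $\alpha$.

\section{Ricci flat instantons. Proof of Theorem~\ref{A}}

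\subsection{The first Bianchi identity}
If $B=C=0$, then $\n$ is an instanton and \eqref{ric} gives $Ric=0$. Conversely, let $\n$ be a Ricci flat instanton. Then $B=0$ by \eqref{ric} and \eqref{four}, and $Z=0$ by \eqref{Z}. Now \eqref{divZ} gives $C=0$. This proves the first assertion.

From now on $B=C=0$. By \eqref{KC} and \eqref{alg}, this is equivalent to
\begin{equation}\label{third}
\n T=-\tfrac13\sigma,\qquad\text{that is,}\qquad\tilde\n T=0\quad\text{for}\quad\tilde\n_X=\n_X-\tfrac13T_X
\end{equation}
(compare \cite[Theorem 1.2]{IS2}). Under \eqref{third}, the curvature of $\n_X-\kappa T_X$, for a constant $\kappa$, is
\begin{equation}\label{kap}
R(X,Y)+(\tfrac23\kappa-\kappa^2)\sigma_{XY}-(\kappa-\kappa^2)T_{T(X,Y)} .
\end{equation}
The form $\sigma$ is $\tilde\n$-parallel, so it vanishes everywhere or nowhere. If $\sigma=0$, then $\n T=\n^gT=0$, which is case a). Assume that $\sigma\neq0$. Then $\n T\neq0$, so a) fails.

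\subsection{The torsion is a $G_2$ form}
\begin{lemma}\label{cross}
$T=c\p'$, where $c>0$ is constant and $\p'$ is a $G_2$ structure inducing the metric $g$.
\end{lemma}
\begin{proof}
Fix a point and let $\mathfrak g_T$ be the Lie algebra generated by the $T_X$. Split the tangent space orthogonally into irreducible $\mathfrak g_T$-modules. The form $T$ splits accordingly. A 3-form in dimension at most four has $\sigma=0$, so some summand $V$ has dimension at least five. Its complement has dimension at most two, so $T\in\Lambda^3V$. By Theorem~\ref{sth}, $\mathfrak g_T=\mathfrak{so}(V)$.

The group $G_2$ is transitive on orthonormal pairs in $\R^7$, so $SO(7)=SO(5)\cdot G_2$. Hence the $SO(V)$-orbit of $\p$ is its whole $SO(7)$-orbit, and this orbit spans the irreducible module $\Lambda^3\R^7$. It follows that the forms
\begin{equation}\label{span}
T_{X_1}\cdots T_{X_k}\cdot\p,\qquad k\ge0,
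\end{equation}
span $\Lambda^3$.

Put $D_{XY}=2T_{T(X,Y)}-\sigma_{XY}$. By \eqref{kap}, the curvature of $\tilde\n$ is $R-\frac19D$, and it annihilates $T$. So $D_{XY}\cdot T=9R(X,Y)\cdot T$. This form is orthogonal to $\p$, because $R(X,Y)\cdot\p=0$. The forms $D_{XY}\cdot T$ span a $\tilde\n$-parallel subbundle of $\Lambda^3$, whose orthogonal complement is thus parallel and contains $\p$. Since $\tilde\n T=0$ and $\tilde\n_X\p=-\frac13T_X\cdot\p$, induction shows that the complement contains all the forms \eqref{span}. Therefore $D_{XY}\cdot T=0$.

We conclude as Agricola and Friedrich do in the flat case \cite{AF}. Let $W=T(X,Y)$. By \eqref{alg}, for every vector $X'$,
\[
0=(D_{XY}\cdot T)(X,Y,X')=-3\sigma(X,Y,W,X')=-3(T_{X'}\cdot T)(X,Y,W).
\]
So the polynomial $\|T(X,Y)\|^2$ is invariant under $\mathfrak g_T=\mathfrak{so}(V)$. It therefore takes a constant value $c^2>0$ on orthonormal pairs in $V$, and $T/c$ is a two-fold vector cross product on $V$. By \cite{BG}, a Euclidean space of dimension at least five with such a product has dimension seven, and the associated 3-form is a $G_2$ form. Finally, $c$ is constant because $\|T\|$ is.
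\end{proof}

Replacing $\p$ by $-\p$ reverses the orientation and does not change $g$ or $T$. After a rescaling we may therefore assume that $T=2\p'$ and that $\p,\p'$ have the same orientation. Since $\tilde\n\p'=0$ and $\tilde\n$ has torsion $\frac23\p'$, the structure $\p'$ is nearly parallel. We have $\sigma=12*\p'$, and \eqref{kap} with $\kappa=\frac12$ gives
\begin{equation}\label{weyl}
R^g_{ijkl}=R_{ijkl}+\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}.
\end{equation}
So $Ric^g=6g$ and $R$ is the Weyl tensor.

\subsection{The local model}
By the description of isometric $G_2$ forms in \cite[Section 3]{Br}, at each point there are a unit vector $\xi$ and a number $t\in[0,\frac\pi2]$ such that
\[
\p=\Omega\wedge\xi+\psi^+,\qquad\p'=\Omega\wedge\xi+\cos2t\,\psi^++\sin2t\,\psi^-,
\]
where $(\Omega,\psi)$ is the $SU(3)$ structure induced by $\p$ on $\xi^\perp$. Let $g^\perp=g-\xi\otimes\xi$. Then
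\begin{equation}\label{val}
\lambda=6+8\cos2t,\quad\theta=8\sin2t\;\xi,\quad Q=6\,\xi\otimes\xi+(2+4\cos2t)g^\perp-4\sin2t\;\Omega .
\end{equation}
By \eqref{lam}, $d\lambda=-2\theta$ and $\Theta=\frac13\Sigma$. As $\theta$ is closed, Lemma~\ref{sig} gives
\begin{equation}\label{hess}
\n^g\theta=h=16\cos2t\;\xi\otimes\xi+16\cos^2t\;g^\perp .
\end{equation}
This tensor never vanishes, so the open set $\{\theta\neq0\}$ is dense. On this set $t$ and $\xi$ are smooth, and \eqref{val}, \eqref{hess} give $\xi=dt$ and $\n^g\xi=\cot t\;g^\perp$.

Since $\n_\xi\xi=0$, the forms $\Omega$ and $\psi$ are $\n$-parallel along $\xi$. As $T_\xi=2\,\xi\times$, it follows that $\n^g_\xi\Omega=0$ and $\n^g_\xi\psi=3i\psi$. Hence
\[
\mathcal L_\xi\Omega=2\cot t\;\Omega,\qquad\mathcal L_\xi\psi=3(\cot t+i)\psi .
\]
Locally, then, $\Omega=\sin^2t\,F$ and $\psi=\sin^3t\,e^{3it}\Psi$ for an $SU(3)$ structure $(F,\Psi)$ on a level set of $t$.

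Because $\n\p=0$, the forms $d\p$ and $d\Phi$ are determined algebraically by $T$, and $T$ has the same expression as in Example~\ref{sine}. So \eqref{dphi} holds with $f=\sin t$ and $\alpha=3t$. Its components along and transverse to $dt$ give $dF=3\Psi^+$ and $d\Psi^-=-2F\wedge F$. This proves b).

Conversely, for \eqref{model} Example~\ref{sine} shows that $\tilde\n$ is the characteristic connection of $\p'$ and that $T=2\p'$. So \eqref{third} holds, and $\n$ is a Ricci flat instanton.

Finally, let $g$ be complete in case b). Then $M$ is compact. The function $\lambda\in[-2,14]$ is not constant, and $\theta=0$ at its maximum $o$, so $t(o)=0$. Near $o$ the function $u=\cos t=\frac14\sqrt{\lambda+2}$ is smooth. It satisfies $\n^gdu=-ug$ on a dense set, hence everywhere near $o$. As in Obata's theorem \cite{Ob}, this equation gives $u=\cos r$ and $g=dr^2+\sin^2r\,g_{S^6}$ in polar coordinates at $o$. Einstein metrics are real analytic, so $g$ has constant curvature one everywhere. Thus $M$ is covered by $S^7$, and $R=0$ by \eqref{weyl}.\qed

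\section{Compact Gauduchon $G_2$ manifolds. Proof of Theorem~\ref{B}}

If $\n T=0$, then $\n\theta=0$ and $C=0$, so a) implies b).

Assume b), and write $u_1\equiv u_2$ when two functions have the same integral over $M$. Since $\delta\theta=0$, the derivative $\theta(u)$ of any function along $\theta$ is $\equiv0$. In particular $h(\theta,\theta)=\frac12\theta(\|\theta\|^2)\equiv0$ and $\lambda\,\theta(\lambda)\equiv0$. By \eqref{lam} and Lemma~\ref{sig},
\begin{equation}\label{g1}
Ric(\theta,\theta)=-3\lambda\,\theta(\lambda)-9\|d\lambda\|^2-3h(\theta,\theta)\equiv-9\|d\lambda\|^2 .
\end{equation}
By \eqref{dl}, $\n_j(\theta_i\beta_{ij})=-\|\beta\|^2-\frac12\langle\beta,\omega\rangle$. Hence
\begin{equation}\label{g2}
\langle\beta,\omega\rangle\equiv-2\|\beta\|^2 .
\end{equation}

\emph{Step 1: the Bochner formula.} By \eqref{ri} and $\delta\theta=0$,
\[
\n_i(\theta_j\Theta_{ji})=\Theta_{ij}\Theta_{ji}+Ric(\theta,\theta)-\langle\omega,\Theta\rangle .
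\]
From \eqref{lam} we have $\Theta_{ij}\Theta_{ji}=\|h\|^2-\|\beta\|^2-\frac32\|d\lambda\|^2$ and $\langle\omega,\Theta\rangle=\langle\omega,\beta\rangle-3\|d\lambda\|^2$. With \eqref{g1} and \eqref{g2} this gives
\begin{equation}\label{g3}
\|h\|^2+\|\beta\|^2\equiv\tfrac{15}2\|d\lambda\|^2 .
\end{equation}
For constant type this already shows $\n\theta=0$. In general we need a second relation between $\beta$ and $d\lambda$. We obtain it by computing in two ways the integral of $[h]$, where
\[
[X]=X_{js}Q_{si}\p_{jip}\theta_p\qquad\text{for a 2-tensor }X .
\]

\emph{Step 2: the second Bianchi identity.} Contracting \eqref{Z} with $\theta$ and using \eqref{g1}, we get
\[
\theta_jK_{jabc}T_{abc}\equiv3Ric(\theta,\theta)\equiv-27\|d\lambda\|^2 .
\]
On the other hand, $\tr h=0$, so $P=-\frac12h$ in Lemma~\ref{first}. We have
\[
(\theta\wedge T)_{iabc}\Phi_{pabc}=-6\theta_i\theta_p-6U_{ipa}\theta_a,\qquad h_{ip}U_{ipa}\theta_a=-[h].
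\]
Therefore
\begin{align*}
\theta_jK_{jabc}T_{abc}&=P_{ip}(\theta\wedge T)_{iabc}\Phi_{pabc}+\tfrac14\theta_j(d\lambda\wedge\p)_{jabc}T_{abc}\\
&=3h(\theta,\theta)-3[h]+\tfrac32\lambda\,\theta(\lambda)+\tfrac92\|d\lambda\|^2 .
\end{align*}
Comparing the two expressions,
\begin{equation}\label{g4}
[h]\equiv\tfrac{21}2\|d\lambda\|^2 .
\end{equation}

\emph{Step 3: the identity $d(d\lambda)=0$.} By \eqref{ri} and \eqref{lam},
\[
\theta_p\p_{jip}\n_j\lambda_i=-\lambda_sQ_{sp}\theta_p=3\|d\lambda\|^2,\qquad-3\n_j\lambda_i=\Theta_{js}Q_{si}+\theta_s\n_jQ_{si}.
\]
By \eqref{id},
\[
\theta_s\theta_p\p_{jip}\n_jQ_{si}=\tfrac12\theta_s\theta_p\n_jT_{sab}\Phi_{abpj}.
\]
The tensor $C$ does not contribute to the right-hand side, since $\Lambda^2\g$ and $S^2\R^7$ have no common summand. The tensor $K$ contributes $3h(\theta,\theta)$. Thus
\begin{equation}\label{g5}
[h]+[\beta]+\tfrac12[d\lambda\lrcorner\p]=[\Theta]=-9\|d\lambda\|^2-3h(\theta,\theta).
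\end{equation}
From \eqref{id}, \eqref{QU} and $\tr Q=3\lambda$ we find $[d\lambda\lrcorner\p]=3\lambda\,\theta(\lambda)+3\|d\lambda\|^2$. Also $\p_{jip}\theta_p=Q_{ij}-Q_{ji}$, so $[\beta]=-\langle\beta,Q^2\rangle$. The skew parts of $Q$ and $\Sigma$ are orthogonal to $\g$, by \eqref{QU} and \eqref{four}. Hence Lemma~\ref{sig} gives $[\beta]=\langle\beta,\omega\rangle$. Inserting these values, \eqref{g2} and \eqref{g4} into \eqref{g5}, we arrive at
\begin{equation}\label{g6}
\|\beta\|^2\equiv\tfrac{21}2\|d\lambda\|^2 .
\end{equation}

\emph{Step 4.} Subtracting \eqref{g6} from \eqref{g3} gives $\|h\|^2+3\|d\lambda\|^2\equiv0$. So $h=0$ and $d\lambda=0$, and $K=0$ by Lemma~\ref{first}. Then $Z=\frac16d\|T\|^2$, and integrating \eqref{divZ} gives $C=0$. Hence $\n T=K+C=0$.\qed

\subsection{Non-compact examples}

\begin{exam}\label{gn}
The functions $f=\tanh t$ and $\alpha=0$ solve \eqref{sys}. They define the structure $(1+r^2)^{-3/2}\p_0$ on $\R^7$, where $\p_0$ is the flat one and $r=\sinh t$. It is complete, $\lambda=0$, and $\theta=-4\tanh t\,dt$ is not parallel. Its characteristic connection is the instanton of G\"unaydin and Nicolai \cite{GN}.
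\end{exam}

\begin{exam}\label{ctv}
We use the hyper-Hermitian 4-manifolds of \cite{CTV}. Let $\mu_1,\mu_2,\mu_3$ be an orthonormal coframe of a round $S^3$ with $d\mu_i=\mu_j\wedge\mu_k$ for cyclic $i,j,k$. Let $V>0$ be a non-constant harmonic function on a small ball $\mathcal B\subset S^3$. On $\mathcal B\times\R$ choose a connection form $\nu$ with $d\nu=-*_3dV$, and take the metric $V\sum\mu_i^2+V^{-1}\nu^2$. The forms $F_i=\nu\wedge\mu_i+V\mu_j\wedge\mu_k$ span $\Lambda^+$ and satisfy $dF_i=\theta\wedge F_i$ with $\theta=-V^{-1}\nu$. The form $\theta$ is dual to a Killing field, and $0\neq d\theta\in\Lambda^-$.

On the product with $\R^3$, the structure $\p=\sum F_i\wedge dx_i-dx_1\wedge dx_2\wedge dx_3$ is integrable, with $\lambda=0$ and $T=\pm*_4\theta$. So $\delta\theta=0$, $dT=0$ and $\n\theta=\frac12d\theta\neq0$. The connection preserves the $F_i$ and the $dx_i$, so its curvature takes values in $\Lambda^-\subset\g$. By \eqref{KC}, $A$ depends linearly and $SO(4)$-equivariantly on $\n\theta\in\Lambda^-$, which forces $A\in\Lambda^2(\Lambda^-)$. Hence $R\in\Lambda^-\otimes\Lambda^-$ is an instanton.
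\end{exam}

\section{Instantons on the seven-sphere. Proof of Theorem~\ref{C}}

We look for solutions of \eqref{sys} which close up smoothly at one end and are symmetric under a reflection. The strategy of doubling and counting critical points is borrowed from B\"ohm's construction of Einstein metrics on spheres \cite{Bo}.

The system \eqref{sys} is invariant under $\alpha\mapsto\alpha+2\pi$ and under $(\alpha,m)\mapsto(-\alpha,-m)$. If $\cos\alpha_0=0$, it is also invariant under the reversal
\begin{equation}\label{rev}
(s,\alpha,m,p)\mapsto(2s_0-s,\,2\alpha_0-\alpha,\,m,\,-p).
\end{equation}

\subsection{Solutions which are smooth at a pole}
Put $q=p-\cos\alpha$ and $\ell=m-\sin\alpha$. Then \eqref{sys} becomes
\[
\dot\alpha=\sin\alpha+\ell,\qquad\dot q=2pq-\tfrac13m\ell,\qquad\dot\ell=-6p\ell+3mq .
\]
Let $r=e^s$ and $\rho=r^2$, and substitute $\alpha=ry_1(\rho)$, $q=r^2y_2(\rho)$, $\ell=r^3y_3(\rho)$. We get
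\[
2\rho\,y_1'=O(\rho),\qquad2\rho\,y_2'=O(\rho),\qquad2\rho\,y_3'=3y_1y_2-9y_3+O(\rho),
\]
where each $O(\rho)$ is $\rho$ times an analytic function of $\rho,y_1,y_2,y_3$. This is a Briot--Bouquet system with exponents $0,0,-\frac92$, none of which is a positive integer. So it has a unique analytic solution with prescribed $y_1(0)$ and $y_2(0)$, depending analytically on these values.

For $\tau\in[0,1]$ let $\gamma_\tau$ be the maximal solution of \eqref{sys} with
\[
y_1(0)=1-\tau,\qquad y_2(0)=\tau .
\]
It tends to $(\alpha,m,p)=(0,0,1)$ as $s\to-\infty$. We normalize $f$ by $f/r\to1$; then $f/r$ is analytic in $r^2$. Let $\p_0$ and $\Phi_0$ be the flat forms on $\R^7$ and let $X=r\partial_r$. Then \eqref{ans} reads
\[
\p=\Big(\frac fr\Big)^3\Big(\cos\alpha\;\p_0+\frac{1-\cos\alpha}{r^2}(X\lrcorner\p_0)\wedge X^\flat+\frac{\sin\alpha}r\,X\lrcorner\Phi_0\Big).
\]
So $\p$ extends analytically to the origin, and its metric is $(f/r)^2$ times the flat one. By \eqref{Tw}, at the origin
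\begin{equation}\label{pole}
\lambda=\tfrac{14}3(1-\tau),\qquad\theta=0,\qquad h=4\tau g .
\end{equation}

Suppose that $p=\cos\alpha=0$ at some time $s_0$. By uniqueness, $\gamma_\tau$ is then invariant under \eqref{rev}, so it is defined for all $s$. In the coordinate $\tilde s=2s_0-s$, the form $\p$ is minus the form attached to the solution $(-\alpha,-m,p)$. Hence it extends analytically over $s=+\infty$ as well, and we obtain a structure on $S^7=\R^7\cup\{\infty\}$. It therefore suffices to prove the following.

\begin{prop}\label{shoot}
For infinitely many $\tau\in(0,1)$, the solution $\gamma_\tau$ has a point with $p=\cos\alpha=0$.
\end{prop}

\subsection{Proof of Proposition~\ref{shoot}}
Put $v=3p-2\cos\alpha$. By \eqref{sys},
\begin{equation}\label{vm}
\dot v=\tfrac23(v+2\cos\alpha)(v-\cos\alpha)-m^2,\qquad
\dot m=-(v+4\cos\alpha)m+2(v+2\cos\alpha)\sin\alpha .
\end{equation}
At a zero of $v$ we have $\dot v=-3p^2-m^2$. This is negative along $\gamma_\tau$, because the points with $p=m=0$ are equilibria. Since $v\to1$ as $s\to-\infty$, the function $v$ has at most one zero $s_\tau$. The set $\mathcal I$ of those $\tau$ for which it has one is open, and $s_\tau$ is continuous on $\mathcal I$. For $\tau=0$ we have $q=\ell=0$, $\dot\alpha=\sin\alpha$ and $v=\cos\alpha$, so $0\in\mathcal I$.

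For $\mu\ge6$ the open set
\[
\mathcal T_\mu=\{|m|<\mu,\ v>2\mu\}
\]
is forward invariant. Indeed, on its boundary \eqref{vm} gives
\begin{align*}
\dot v&\ge\tfrac23(2\mu-2)(2\mu+1)-\mu^2>0&&\text{where }v=2\mu,\\
\tfrac d{ds}|m|&\le-(v-4)\mu+2(v+2)\le28-4v<0&&\text{where }|m|=\mu .
\end{align*}
So the parameters $\tau$ for which $\gamma_\tau$ meets some $\mathcal T_\mu$ form an open set disjoint from $\mathcal I$. This set contains $\tau=1$, for which $\alpha=m=0$ and $p$ increases to infinity.

Let $[0,\tau_*)$ be the component of $0$ in $\mathcal I$. Then $\tau_*<1$. Along $\gamma_{\tau_*}$ we have $v>0$, and this solution meets no $\mathcal T_\mu$.

We shall show that $\cos\alpha(s_\tau)$ vanishes for values of $\tau<\tau_*$ arbitrarily close to $\tau_*$. This proves the proposition, since $v=\cos\alpha=0$ implies $p=0$. Suppose the contrary. Then there are $\tau_0<\tau_*$ and $j\in\mathbb Z$ with
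\begin{equation}\label{strip}
|\alpha(s_\tau)-j\pi|<\tfrac\pi2\qquad\text{for all }\tau\in[\tau_0,\tau_*).
\end{equation}

\emph{Step 1: along $\gamma_{\tau_*}$, the function $\alpha$ is bounded and eventually monotone.}

Let $\tau<1$. At a zero of $m$ we have $\dot m=6p\sin\alpha\neq0$. Otherwise $\gamma_\tau$ would be an equilibrium or would lie on an invariant line $m=\sin\alpha=0$. So the critical points of $\alpha$ are non-degenerate, and no critical value lies in $\pi\mathbb Z$. There are no critical points near $s=-\infty$, locally uniformly in $\tau$.

Let $J_n$ be the open set of $\tau\in[\tau_0,\tau_*)$ for which $\alpha$ has at least $n$ critical points in $(-\infty,s_\tau)$. On a component of $J_n$ the $n$-th critical point varies continuously. It keeps its type (maximum or minimum), and its critical value stays in one interval $(k\pi,(k+1)\pi)$.

If the component does not contain $\tau_0$, then at its left endpoint this critical point coincides with $s_\tau$. There $p=\frac23\cos\alpha$, so $\ddot\alpha=2\sin2\alpha$. By \eqref{strip}, this has the sign of $\alpha-j\pi$. On such a component, therefore,
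\begin{equation}\label{type}
\text{a minimum has value in }(j\pi,(j+1)\pi),\quad\text{a maximum has value in }((j-1)\pi,j\pi).
\end{equation}
Let $n_0$ be the number of critical points in $(-\infty,s_{\tau_0})$ for $\tau=\tau_0$. Then \eqref{type} holds on all of $J_n$ for $n>n_0$. Two consecutive critical points cannot both satisfy \eqref{type}, since a maximum exceeds the adjacent minimum. Hence $J_{n_0+2}$ is empty.

Moreover, every critical value lies in one of the intervals occupied for $\tau=\tau_0$ or in one of the two intervals in \eqref{type}. Together with \eqref{strip}, this bounds $|\alpha|$ on $(-\infty,s_\tau]$ uniformly in $\tau$. Any time in the domain of $\gamma_{\tau_*}$ is smaller than $s_\tau$ for $\tau$ close to $\tau_*$. So along $\gamma_{\tau_*}$ the function $\alpha$ is bounded and has at most $n_0+1$ critical points.

\emph{Step 2: $\gamma_{\tau_*}$ converges to a point $(2k\pi,0,1)$.}

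After the symmetry $(\alpha,m)\mapsto(-\alpha,-m)$ if necessary, $m>0$ eventually, and $\alpha$ increases to a finite limit $\alpha_\infty$. Where $m\ge2$, \eqref{vm} and $v>0$ give $\dot m\le4m+2\le5\dot\alpha$. So $m$ is bounded. As the solution meets no $\mathcal T_\mu$, the function $v$ is bounded too. Hence the solution exists for all $s$, the derivative $\dot m$ is bounded, and $\int^\infty m\,ds<\infty$. It follows that $m\to0$.

Now $\dot p=2p(p-\cos\alpha_\infty)+o(1)$. For large $s$, the function $p$ can cross a level other than $0$ and $\cos\alpha_\infty$ in one direction only. So $p$ converges to $0$ or to $\cos\alpha_\infty$.

Suppose that $p\to0$. Then $\zeta\to0$, and \eqref{zeta} gives $\dot\zeta/\zeta\to-2e^{-i\alpha_\infty}$. Since $\zeta$ stays in the upper half-plane, $\sin\alpha_\infty=0$. Since $\zeta\to0$, we must have $\cos\alpha_\infty=1$. But then $v\to-2$, which is impossible.

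So $p\to\cos\alpha_\infty\neq0$. As $\dot m\to6\cos\alpha_\infty\sin\alpha_\infty$, we have $\sin\alpha_\infty=0$. Finally, $v>0$ forces $\cos\alpha_\infty=1$.

\emph{Step 3: the contradiction.}

Translate $\alpha$ so that $\alpha_\infty=0$. The equilibrium $(0,0,1)$ has eigenvalues $1,2,-6$. Its stable manifold is an analytic curve tangent to $(1,-6,0)$ and invariant under $(\alpha,m)\mapsto(-\alpha,-m)$. Our solution lies on it, and we follow it backwards using the parameter $\epsilon=-\alpha>0$:
\begin{equation}\label{back}
\frac{dm}{d\epsilon}=3p+2\cos\epsilon+\frac{6p\sin\epsilon}m,\qquad
\frac{dp}{d\epsilon}=\frac{m-2\sin\epsilon}3-\frac{2p(p-\cos\epsilon)}m .
\end{equation}
Comparing coefficients gives $m=6\epsilon+\frac5{19}\epsilon^3+O(\epsilon^5)$ and $p=1+\frac12\epsilon^2+O(\epsilon^4)$. So the inequalities
\[
m>6\epsilon,\qquad p>1+\tfrac13\epsilon^2
\]
hold for small $\epsilon$. They persist for $\epsilon<\sqrt3$. Indeed, at a first failure \eqref{back} would give
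\begin{align*}
\frac{dm}{d\epsilon}&\ge5+\Big(1+\frac{\epsilon^2}3\Big)\Big(1-\frac{\epsilon^2}6\Big)>6&&\text{if }m=6\epsilon,\\
\frac{dp}{d\epsilon}&\ge\frac{4\epsilon}3-\frac{4\cdot\frac56\epsilon^2}{6\epsilon}>\frac{2\epsilon}3&&\text{if }p=1+\tfrac13\epsilon^2,
\end{align*}
and both are impossible at a first failure. So $\epsilon$ reaches $\sqrt3>\frac\pi2$ at some finite time, and at that time $m>6$ and $v>6$.

The set $\{m>6,\ v>6\}$ is backward invariant. Indeed, on its boundary \eqref{vm} gives $\dot v\le\frac{80}3-36<0$ where $v=6$, and $\dot m\le-4v+20<0$ where $m=6$. Hence $m>6$ at all earlier times. This contradicts $m\to0$ as $s\to-\infty$, and the proposition is proved.\qed

\subsection{Completion of the proof}
Each $\tau$ in Proposition~\ref{shoot} gives an analytic, $G_2$-invariant, conformally round integrable structure on $S^7$. Its characteristic connection is an instanton by Proposition~\ref{ode}. By \eqref{pole}, $\n\theta\neq0$, so $\n T\neq0$. At a pole $Q=\frac37\lambda g\neq0$ by invariance, so \eqref{lam} shows that $\lambda$ is not constant.

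The isolated zeros of $\theta$ are exactly the two poles, since the other orbits are 6-spheres. At both poles
\[
\frac{\delta\theta}{\lambda^2}=-\frac{9\tau}{7(1-\tau)^2}.
\]
This number is a homothety invariant and is strictly monotone in $\tau$. So different values of $\tau$ give non-homothetic structures.

If $Ric=0$, we are in case b) of Theorem~\ref{A}. By \eqref{val} and \eqref{hess}, a non-degenerate zero of $\theta$ then has $t=0$ and $\delta\theta/\lambda^2=-\frac47$. This happens only for $\tau=\frac14$, which is the Cartan--Schouten solution. Discard this value. For all other values $R\neq0$, so the holonomy algebra at a pole is a non-zero $G_2$-invariant subspace of $\g$. It therefore equals $\g$.\qed

\end{document}
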